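\documentclass[epj]{svjour}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\ave}[1]{\langle #1 \rangle}
\newcommand{\ins}{\,\mathrm{in}}
\newcommand{\out}{\,\mathrm{out}}

\begin{document}

\title{Unlimited resolution in Potts model community detection with a two-step null model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Kumpula {\it et al.}\ argued that the Potts method of Reichardt and Bornholdt misses small communities whatever null model is used, and Lancichinetti and Fortunato conjectured that global optimization cannot avoid merging and splitting communities of very different sizes. Here we prove that a degree-preserving null model based on two-step random walks removes both errors. If every community has spectral gap at least $\lambda$ and no node has more than a fraction $\mu$ of its links outside its community, the ground state gives exactly the communities for all $\gamma$ in an explicit window. The window does not depend on the number, sizes or densities of the communities. It is non-empty for $\lambda>(1+\sqrt2)\mu$, and both of its ends are sharp when $\lambda<1-\mu$. The communities can be computed in polynomial time, and a modified energy extends this to $\lambda>2\mu$, which is optimal for any method.
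\PACS{
  {89.75.Hc}{Networks and genealogical trees} \and
  {89.75.Fb}{Structures and organization in complex systems} \and
  {75.10.Hk}{Classical spin models}
}
}

\maketitle

\section{Introduction}

Many social, biological and technological networks consist of communities, {\it i.e.}, cohesive groups of nodes with comparatively few links to other groups \cite{review}. The sizes of these groups often span several orders of magnitude. A detection method should therefore be able to find small dense communities and large sparse ones in the same network.

The best known approach is to maximize the modularity of Newman and Girvan \cite{NG},
\be
Q=\frac1{2L}\sum_{i,j}\Big(A_{ij}-\frac{k_ik_j}{2L}\Big)\delta(\sigma_i,\sigma_j),
\ee
where $A_{ij}$ is the adjacency matrix, $k_i$ the degree and $\sigma_i$ the group of node $i$, and $L$ the number of links. Fortunato and Barth\'elemy found that this may merge groups having fewer than about $\sqrt L$ links \cite{FB}. In the Potts model of Reichardt and Bornholdt (RB), the term $k_ik_j/2L$ is replaced by $\gamma p_{ij}$, with an arbitrary null model $p_{ij}$ and a parameter $\gamma$ \cite{RB}. Kumpula {\it et al.}\ estimated that, for any null model, communities of fewer than about $\sqrt{N/\gamma}$ nodes are merged in a network of $N$ nodes \cite{KSKK}.

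Several remedies have been proposed, including self-loops \cite{AFG}, constant penalties for pairs of nodes \cite{RN,TVN}, reweighting of links by short cycles \cite{Berry}, and density-weighted modularities \cite{Guo}. Traag {\it et al.}\ proved that the constant Potts model is consistent under restriction to subsets of its communities, and argued that there is little room for other Potts models with this property \cite{TVN}. However, Lancichinetti and Fortunato showed that multiresolution methods, this one included, split large communities when tuned to separate small ones. They conjectured that the same holds for all methods based on global optimization \cite{LF}; see also \cite{Lu}. It has been suggested that a null model with a shorter horizon could help \cite{review,Good}, and such models have been studied \cite{Muff,Liu}, but we know of no proof that one of them finds communities of all sizes.

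The closest rigorous results concern cuts into a prescribed number of parts. Ling and Strohmer showed that semidefinite relaxations of the ratio cut and the normalized cut are exact if the internal spectral gaps exceed four times the largest external degree, suitably normalized \cite{LS}. Boedihardjo {\it et al.}\ showed that the factor two is sufficient, and sharp, for the communities to minimize the ratio cut \cite{BDS}. The latter is a certificate of optimality, and does not give an efficient algorithm at that threshold. Our conditions on the communities are of the same type as in these two works. We ask whether, under such conditions, the RB Hamiltonian itself can find all communities at one value of $\gamma$. The answer is yes.

We first introduce the null model and show why it escapes the estimate of \cite{KSKK}. We then determine the values of $\gamma$ for which every ground state is correct, show how to compute the communities down to the limit where they cease to be unique, and finally work out three examples.

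\section{Two-step null model in the RB Hamiltonian}
\label{sec:model}

We consider undirected networks without self-loops or isolated nodes. Weights $A_{ij}\ge0$ are allowed, in which case links are counted with their weights. The RB Hamiltonian is
\be
\h=-\sum_{i\ne j}(A_{ij}-\gamma p_{ij})\,\delta(\sigma_i,\sigma_j),
\label{eq:H}
\ee
where $\gamma>0$ and the number of spin states is unrestricted. As the null model we take
\be
p_{ij}=\sum_v\frac{A_{iv}A_{vj}}{k_v}.
\label{eq:null}
\ee
This is the expected number of links between $i$ and $j$ when $L$ links are drawn as follows: pick a node $v$ with probability $k_v/2L$, and join two of its neighbors chosen independently at random. As in the configuration model, $\sum_jp_{ij}=k_i$. Random walks of several steps also appear in Markov stability \cite{LDB}, but there they form the attractive term, whereas here they are repulsive.

The couplings in Eq.~(\ref{eq:H}) now vanish between distant nodes, so that distant communities can share a spin state at no cost. We therefore read off the detected communities as the \emph{domains}, {\it i.e.}, the connected sets of aligned spins. A variant for which this is unnecessary is given in Sect.~\ref{sec:examples}.

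Next we specify what is to be found. A partition of the nodes is called a $(\lambda,\mu)$-\emph{division} if it has the following two properties, with $\lambda>0$ and $0<\mu<1$. First, the fraction $\mu_i$ of the links of node $i$ that leave its community satisfies
\be
\mu_i\le\mu\quad\textrm{for all } i.
\label{eq:mix}
\ee
Second, every community $C$ has spectral gap at least $\lambda$:
\be
\sum_{i<j\in C}A_{ij}(f_i-f_j)^2\ge\lambda\sum_{i\in C}k_i(f_i-\bar f)^2
\label{eq:gap}
\ee
for all real $f_i$, where $\bar f$ is the mean over $C$ weighted by the degrees $k_i$ in the whole network. Thus $\mu$ bounds the mixing parameter familiar from benchmarks \cite{LFR}, and Eq.~(\ref{eq:gap}) says that a community has no internal bottleneck. Nothing is assumed about sizes, degrees or the presence of short cycles. We call a link \emph{internal} or \emph{external} according to this partition.

To see why Eq.~(\ref{eq:null}) is useful, take two communities $s$ and $r$ joined by $l^{s\leftrightarrow r}>0$ links. Merging them lowers the energy if and only if $\gamma[l]^{s\leftrightarrow r}<l^{s\leftrightarrow r}$, where $[l]^{s\leftrightarrow r}=\sum_{i\in s,j\in r}p_{ij}$ \cite{RB,KSKK}. The threshold of \cite{KSKK} follows from estimating $[l]^{s\leftrightarrow r}$ by its average over all pairs of groups of the given sizes, which is of order $1/N$. But the pairs in danger of being merged are the adjacent ones. If $x_{vs}$ is the fraction of the links of $v$ that end in $s$, Eq.~(\ref{eq:null}) gives
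\be
[l]^{s\leftrightarrow r}=\sum_vk_vx_{vs}x_{vr}\ge2(1-\mu)\,l^{s\leftrightarrow r},
\ee
where we kept only $v\in s$ and $v\in r$. Hence no pair is merged for $\gamma>1/(2-2\mu)$, however large the network is.

It remains to be seen whether such a $\gamma$ leaves the communities intact. For this we rewrite the energy. Let
\begin{align}
w_{vi}&=A_{vi}/k_v,\qquad d_{ij}=1-\delta(\sigma_i,\sigma_j),\nonumber\\
g_v(i,j)&=d_{vi}+d_{vj}-d_{ij},
\end{align}
and let $a_v=\sum_iw_{vi}d_{vi}$ be the fraction of cut links at $v$. We have $\sum_{i,j}A_{ij}d_{ij}=\sum_vk_va_v$ and
\[
\sum_{i,j}p_{ij}d_{ij}=\sum_vk_v\Big[2a_v-\sum_{i,j}w_{vi}w_{vj}g_v(i,j)\Big].
\]
Therefore $\h=\h_0+\gamma E$, where $\h_0$ is the energy of the uniform state and
\be
E=\sum_vk_v\Big[\sum_{i,j}w_{vi}w_{vj}g_v(i,j)-\theta a_v\Big],
\label{eq:E}
\ee
with
\be
\theta=2-1/\gamma .
\ee
If only two spin states are used, this becomes
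\be
E=\sum_vk_va_v(2a_v-\theta).
\label{eq:two}
\ee
A boundary has negative energy if it takes only a small fraction of the links of each node, and positive energy if it takes a large fraction. The boundaries between communities are of the first kind. We shall see that Eq.~(\ref{eq:gap}) forces any boundary inside a community to be, on average, of the second kind.

\section{Resolution window in a general network}
\label{sec:window}

Let the network have a $(\lambda,\mu)$-division with $\lambda>2\mu$, and let $E^*$ be the energy of the reference state in which every community has its own spin. For an arbitrary state we count the wrongly split and the wrongly merged links,
\be
S=\sum_{\rm internal}A_{ij}d_{ij},\qquad M=\sum_{\rm external}A_{ij}(1-d_{ij}),
\ee
each link being taken once. The communities are connected by Eq.~(\ref{eq:gap}), so they coincide with the domains if and only if $S=M=0$. Our main result is the following.

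\emph{Suppose that}
\be
2\mu<\theta<\theta_+\equiv\min\Big\{\lambda,\ \frac{\lambda^2-3\mu^2}{\lambda-\mu}\Big\}.
\label{eq:window}
\ee
\emph{Then every state satisfies}
\be
E-E^*\ge2\Delta\,(S+M),
\label{eq:main}
\ee
\emph{where $\Delta>0$ is the smallest of $\theta-2\mu$, $\lambda-\theta$ and $[\lambda(\lambda-\theta)-\mu(3\mu-\theta)]/(\lambda+\mu)$. In particular, the domains of every ground state are exactly the communities. Conversely, if $\lambda<1-\mu$ and either $\theta<2\mu$ or $\theta>\theta_+$, there is a connected unweighted network with a $(\lambda,\mu)$-division which no ground state reproduces.}

The window (\ref{eq:window}) is non-empty precisely for $\lambda>(1+\sqrt2)\mu$. For $\lambda\ge3\mu$ it reads
\be
\frac1{2-2\mu}<\gamma<\frac1{2-\lambda}.
\ee

We begin the proof by representing the spin states as orthonormal vectors. If $X_i$ is the vector of node $i$, then
\begin{align}
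d_{ij}&=1-X_i\cdot X_j=\tfrac12|X_i-X_j|^2,\nonumber\\
g_v(i,j)&=(X_v-X_i)\cdot(X_v-X_j).
\label{eq:vec}
\end{align}
For later use we note that, up to and including Eq.~(\ref{eq:T1}), we need only that the $X_i$ are unit vectors with $d_{ij}\le1$.

In sums over the neighbors of a node $v$, ``in'' and ``out'' denote the neighbors inside and outside its community. Define
\be
u_v=(\Lap X)_v=\sum_{i\ins}w_{vi}(X_v-X_i).
\ee
Let $Y_v=X_v-\bar X$, where $\bar X$ is the degree-weighted mean over the community of $v$, and put $\rho_v=|Y_v|^2/2$. The operator $\Lap$ is symmetric with respect to the inner product $\ave{Y,Y'}=\sum_vk_vY_v\cdot Y'_v$. We have $u=\Lap Y$ and $\ave{Y,\Lap Y}=2S$. By Eq.~(\ref{eq:gap}), $Y$ is a combination of eigenvectors of $\Lap$ with eigenvalues at least $\lambda$, so that
\be
\ave{u,u}\ge2\lambda S,\qquad 2S\ge\lambda\ave{Y,Y}.
\label{eq:spec}
\ee
We also need the fractions
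\be
\alpha_v=\sum_{i\ins}w_{vi}d_{vi},\quad
\beta_v=\sum_{j\out}w_{vj}d_{vj},\quad
\epsilon_v=\mu_v-\beta_v .
\ee
They satisfy $a_v=\alpha_v+\beta_v$, $\alpha_v=X_v\cdot u_v$, $\sum_vk_v\alpha_v=2S$ and $\sum_vk_v\epsilon_v=2M$.

Now split the double sum in Eq.~(\ref{eq:E}) into three parts. The pairs with both $i$ and $j$ inside give $|u_v|^2$. The mixed pairs give
\be
R_v=2\sum_{i\ins}\sum_{j\out}w_{vi}w_{vj}g_v(i,j).
\ee
Both parts vanish in the reference state, whose variables we denote by $d^*_{ij}$. For $i$ and $j$ outside, the reference value of $g_v(i,j)$ is $2-d^*_{ij}$. The third part thus exceeds its reference value by
\[
-2\mu_v\epsilon_v+\sum_{i,j\out}w_{vi}w_{vj}(d^*_{ij}-d_{ij}).
\]
The terms with $i$ and $j$ in different communities are non-negative. Dropping them and adding the change of $-\theta a_v$, we obtain
\begin{align}
E-E^*\ge{}&\ave{u,u}-2\theta S\nonumber\\
&+\sum_vk_v\big[R_v+(\theta-2\mu_v)\epsilon_v-T_v\big],
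\label{eq:basic}
\end{align}
where
\be
T_v=\sum_{C\not\ni v}\ \sum_{i,j\in C}w_{vi}w_{vj}d_{ij}.
\ee
Let $J$ be a set of nodes in one community and $\omega=\sum_{j\in J}w_{vj}$. Since $d_{ij}=|Y_i-Y_j|^2/2$ on $J$,
\begin{align}
\sum_{i,j\in J}w_{vi}w_{vj}d_{ij}
&=\omega\sum_{j\in J}w_{vj}|Y_j|^2-\Big|\sum_{j\in J}w_{vj}Y_j\Big|^2\nonumber\\
&\le2\omega\sum_{j\in J}w_{vj}\rho_j .
\label{eq:var}
\end{align}
In particular,
\be
T_v\le2\mu_v\sum_{j\out}w_{vj}\rho_j .
\label{eq:T1}
\ee

We next bound the terms of Eq.~(\ref{eq:basic}) for a true spin state. Put
\be
\xi=\lambda(\lambda-\theta-\Delta)/\mu,\qquad\eta=\theta-2\mu-\Delta .
\ee
The definition of $\Delta$ gives
\be
\xi\ge0,\qquad\eta\ge0,\qquad\xi+\eta\ge\mu .
\label{eq:xieta}
\ee
For every eigenvalue $x\ge\lambda$ we have
\begin{align*}
x^2-(\theta+\Delta)x&=\mu\xi+(x-\lambda)^2+(2\lambda-\theta-\Delta)(x-\lambda)\\
&\ge\mu\xi+(x-\lambda)^2 .
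\end{align*}
Expanding $Y$ in eigenvectors of $\Lap$, we find
\begin{align}
\ave{u,u}-2\theta S\ge{}&2\Delta S\nonumber\\
&+\sum_vk_v\big[2\mu\xi\rho_v+|u_v-\lambda Y_v|^2\big].
\label{eq:first}
\end{align}

The last term is now combined with $R_v$. The components of $\bar X$ are non-negative and sum to one. Hence $y_v=X_v\cdot Y_v$, which is the sum of the components other than $\sigma_v$, lies in $[0,1]$, and
\be
\rho_v=\frac12\Big(y_v^2+\sum_{\sigma\ne\sigma_v}\bar X_\sigma^2\Big)\le y_v^2\le1 .
\ee
For spins, $g_v(i,j)\ge d_{vi}d_{vj}$, so that $R_v\ge2\alpha_v\beta_v\ge2\alpha_v\beta_vy_v$. Keeping only the component of $u_v-\lambda Y_v$ along $X_v$, we get
\begin{align}
|u_v-\lambda Y_v|^2+R_v&\ge(\alpha_v-\lambda y_v)^2+2\alpha_v\beta_vy_v\nonumber\\
&=(\alpha_v-\lambda y_v+\beta_vy_v)^2\nonumber\\
&\qquad+(2\lambda-\beta_v)\beta_vy_v^2\nonumber\\
&\ge(2\lambda-\mu)\beta_v\rho_v .
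\label{eq:second}
\end{align}

For $T_v$ there is a second bound besides Eq.~(\ref{eq:T1}). Pairs $i,j$ that are both aligned with $v$ contribute nothing. Pairs with exactly one aligned node contribute at most $2\epsilon_v\beta_v$. To the remaining pairs we apply Eq.~(\ref{eq:var}). This gives
\[
T_v\le2\mu\beta_v+2\mu\sum_{j\out}w_{vj}d_{vj}\rho_j .
\]
Taking this bound with weight $\rho_v$ and Eq.~(\ref{eq:T1}) with weight $1-\rho_v$ yields
\be
T_v\le2\mu\rho_v\beta_v+2\mu\sum_{j\out}w_{vj}\rho_j\big[1-\rho_v(1-d_{vj})\big].
\label{eq:third}
\ee

Finally, we insert Eqs.~(\ref{eq:first}), (\ref{eq:second}) and (\ref{eq:third}) into Eq.~(\ref{eq:basic}), use $\mu\ge\beta_v+\epsilon_v$ in the term $2\mu\xi\rho_v$, and use $\theta-2\mu_v\ge\Delta+\eta$. Apart from $2\Delta(S+M)$, all terms are then sums over external links:
\be
E-E^*\ge2\Delta(S+M)+\sum_{\rm external}A_{vj}\Phi_{vj}.
\ee
Adding the contributions of the two ends, a link with $d_{vj}=1$ has
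\[
\Phi_{vj}=(2\xi+2\lambda-5\mu)(\rho_v+\rho_j).
\]
This is non-negative, because $\xi\ge\mu-\eta\ge3\mu-\lambda$. A link with $d_{vj}=0$ has
\[
\Phi_{vj}=2\xi(\rho_v+\rho_j)+2\eta-2\mu z,
\]
where $z=\rho_v+\rho_j-2\rho_v\rho_j$. Since $\rho_v,\rho_j\in[0,1]$, we have $0\le z\le\min\{1,\rho_v+\rho_j\}$. Therefore $\Phi_{vj}\ge2(\xi+\eta-\mu)z\ge0$ by Eq.~(\ref{eq:xieta}). This proves Eq.~(\ref{eq:main}).

Let us turn to the converse, where $2\mu<\lambda<1-\mu$. The networks below have one community or two adjacent ones, so it suffices to find a state with $E<E^*$. We use the fact that a community which is a clique of $m$ nodes, all of degree at most $k$, has gap at least $m/k$.

For $\theta<2\mu$, join two cliques of $m$ nodes by a $c$-regular bipartite graph. Choose $m$ and $c\ge1$ so that $\mu'=c/(m-1+c)$ satisfies $\theta<2\mu'\le2\mu$. The gaps exceed $1-\mu'>\lambda$. Equation~(\ref{eq:two}) gives $E^*>0$, so the uniform state is lower.

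For $\theta>(\lambda^2-3\mu^2)/(\lambda-\mu)$, take three cliques $U$, $W$ and $Z$, and let the communities be $U\cup W$ and $Z$. The clique $U$ has $h+1$ nodes, each with $b$ links to $W$ and $c$ links to $Z$, and hence with degree $k=h+b+c$. The clique $Z$ has $(h+1)c$ nodes, each with one link to $U$ and $t$ links to $W$, and hence with degree $k_Z=|Z|+t$. The clique $W$ is so large that each of its nodes receives at most one of these links. We fix rational numbers $\alpha=b/k>\lambda$ and $\mu'=c/k\le\mu$ close to $\lambda$ and $\mu$, with $\alpha+\mu'<1$. We take $t$ to be the largest integer with $(t+1)/k_Z\le\mu'$. We let first $|W|$ and then $k$ tend to infinity.

Equation~(\ref{eq:mix}) holds, and $Z$ has gap at least $1-\mu'>\lambda$. To bound the gap of $U\cup W$, shift $f$ so that $\sum_{j\in W}f_j=0$. On the links between $U$ and $W$ use $(f_i-f_j)^2\ge(1-\zeta)f_i^2-f_j^2/\zeta$ with $\zeta=|W|^{-1/2}$. The left side of Eq.~(\ref{eq:gap}) is then at least
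\[
(1-\zeta)\Big[b\sum_{i\in U}f_i^2+|W|\sum_{j\in W}f_j^2\Big]\ge(1-\zeta)\alpha\!\sum_{i\in U\cup W}\!k_if_i^2 .
\]
So the gap exceeds $\lambda$ for large $|W|$.

Now give $U$ the spin of $Z$. In Eq.~(\ref{eq:two}) the quadratic terms of the nodes of $W$ vanish as $|W|\to\infty$, and the number of cut links changes by $(h+1)(b-c)$. Thus
\begin{align}
\frac{E-E^*}{2(h+1)k}&\to\alpha^2-\mu'^2-\mu'\frac{2t+1}{k_Z}-\theta(\alpha-\mu')\nonumber\\
&\to\alpha^2-3\mu'^2-\theta(\alpha-\mu').
\end{align}
This is negative when $\alpha$ and $\mu'$ are close enough to $\lambda$ and $\mu$. For $\theta>\lambda$ we use the same network with $c=0$ and without $Z$. Giving $U$ its own spin then yields $\alpha^2-\theta\alpha<0$. This completes the proof.

\section{Computing the communities}
\label{sec:sdp}

A correct ground state is of limited use if it cannot be found. Let us therefore allow the $X_i$ to be arbitrary unit vectors subject to
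\be
d_{ij}\le1,\qquad g_v(i,j)\ge0
\label{eq:relax}
\ee
for all $i,j,v$, with $d$ and $g$ defined by Eq.~(\ref{eq:vec}). The second condition is the triangle inequality commonly used in graph partitioning \cite{ARV}. All spin states are allowed. The energy and the constraints are linear in the positive semidefinite matrix $(X_i\cdot X_j)$, so minimizing $E$ is a semidefinite program. Its feasible set is bounded and contains a neighborhood of the point where all $d_{ij}=1/2$ for $i\ne j$. Hence $E$, or any convex piecewise linear function of polynomially many terms, can be minimized over this set to a given accuracy in polynomial time \cite{GLS}.

At the same time we can drop the requirement that all nodes obey Eq.~(\ref{eq:mix}). Call a node exceptional if $\mu_i>\mu$, and let $B$ be the number of external links with at least one exceptional end.

\emph{If the communities satisfy Eq.~(\ref{eq:gap}) and $2\mu<\theta<\lambda-\mu^2/\lambda$, then all unit vectors obeying Eq.~(\ref{eq:relax}) have}
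\be
E-E^*\ge2\Big(\lambda-\theta-\frac{\mu^2}\lambda\Big)S+2(\theta-2\mu)M-8B .
\label{eq:robust}
\ee

To prove this we return to Eq.~(\ref{eq:basic}). We have $R_v\ge0$ by Eq.~(\ref{eq:relax}), and $\ave{u,u}\ge2\lambda S$ by Eq.~(\ref{eq:spec}). The sum of $k_v\epsilon_v$ over the exceptional nodes is at most $2B$, so
\[
\sum_vk_v(\theta-2\mu_v)\epsilon_v\ge2(\theta-2\mu)M-4B .
\]
By Eq.~(\ref{eq:T1}), $\sum_vk_vT_v$ is at most the sum of $A_{vj}\mu_v|Y_j|^2$ over both orientations of all external links. The links without exceptional ends contribute at most $\mu^2\ave{Y,Y}\le2\mu^2S/\lambda$. The others contribute at most $4B$, because $X_j\cdot\bar X\ge0$ implies $|Y_j|^2\le2$. Adding these bounds gives Eq.~(\ref{eq:robust}).

The range of $\theta$ required here is again non-empty precisely for $\lambda>(1+\sqrt2)\mu$. For $B=0$ the relaxation is exact. In an unweighted network it suffices to minimize $E$ to an accuracy, independent of $N$, that ensures $S+M<1/2$. Deleting the links with $d_{ij}>1/2$ then leaves the communities as the connected components. For $B>0$, the number of misclassified links in any ground state, or in the rounded optimum, is at most a constant times $B$. The constant depends only on $\lambda$, $\mu$ and $\theta$.

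The factor $1+\sqrt2$ can be lowered to $2$ if we give up the pair form of the energy. Define
\begin{align}
V&=\sum_{v,i}A_{vi}\max\Big\{0,\ \sum_jw_{vj}g_v(i,j)-2\mu d_{vi}\Big\},\nonumber\\
F&=-\sum_{i<j}A_{ij}d_{ij}+\frac V{\lambda-2\mu}.
\label{eq:F}
\end{align}

\emph{If the network has a $(\lambda,\mu)$-division with $\lambda>2\mu$, then all unit vectors obeying Eq.~(\ref{eq:relax}) have}
\be
F-F^*\ge S+M,
\label{eq:Fbound}
\ee
\emph{where $F^*$ is the value in the reference state. The division is therefore unique, and in an unweighted network it is found in polynomial time by minimizing $F$ and rounding.}

Indeed, in the reference state $g_v(i,j)\le2d^*_{vi}d^*_{vj}$, so that $V=0$. For any allowed vectors, Eqs.~(\ref{eq:spec}) and (\ref{eq:relax}) give
\begin{align*}
2\lambda S\le\ave{u,u}&=\sum_v\sum_{i,j\ins}A_{vi}w_{vj}g_v(i,j)\\
&\le\sum_v\sum_{i\ins}A_{vi}\sum_jw_{vj}g_v(i,j)\le V+4\mu S .
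\end{align*}
Hence $F-F^*=M-S+V/(\lambda-2\mu)\ge M+S$.

The relaxation of the normalized cut in \cite{LS} is proved exact when $\mu/(1-\mu)$ is below one quarter of the smallest gap of the normalized Laplacians of the isolated communities. That condition implies Eq.~(\ref{eq:gap}) for some $\lambda>4\mu$. Equation~(\ref{eq:Fbound}) halves this factor, reaching in polynomial time the counterpart of the threshold in \cite{BDS}.

No method can do better. Let $\lambda<2\mu\le2/3$, and take the two cliques joined by a $c$-regular bipartite graph, with $\lambda\le2\mu'\le2\mu$. The two cliques form a $(\lambda,\mu)$-division. The Laplacian of the whole network has eigenvalues $0$ and $2c$ on the vectors that are constant on each clique, and eigenvalues at least $m$ on their orthogonal complement. Its gap is thus at least $\min\{2\mu',1-\mu'\}\ge\lambda$. So the single community is a $(\lambda,\mu)$-division of the same network as well.

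\section{Examples}
\label{sec:examples}

Our first example is the ring of $n$ cliques of $m$ nodes. With the configuration model, the cliques are found only if $m(m-1)+2>n/\gamma$ \cite{KSKK}. Consider more generally any network of cliques of at least three nodes each, in which every node has at most one external link. The sizes of the cliques and the way they are connected are arbitrary. This is a $(1,1/3)$-division, and Eq.~(\ref{eq:window}) shows that the two-step model finds every clique for
\be
3/4<\gamma<1 .
\ee

The second example shows that it is essential for the null model to depend on the wiring. For $j=0,\ldots,J$ take two communities of $n_j=2^jn_0$ nodes, with $n_0$ large and even. Let each be a $19$-regular graph whose second adjacency eigenvalue is at most $9$. Such graphs exist by Friedman's theorem, which states that a random $d$-regular graph has second eigenvalue at most $2\sqrt{d-1}+o(1)$ with probability tending to one as its size grows \cite{Friedman}. Join the two communities of each level by a perfect matching. Then connect consecutive levels by exchanging the ends of one matching link from each, using no link twice. The result is a connected $20$-regular network with a $(1/2,1/20)$-division. The two-step model resolves it for every $J$ when
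\be
10/19<\gamma<2/3 .
\ee

For comparison, consider any energy of the form
\be
\h_\varphi=-\sum_s\big[l^s-\varphi(n_s)\big],
\label{eq:phi}
\ee
where group $s$ has $l^s$ internal links and $n_s$ nodes, and the function $\varphi$ may even be tailored to the network. Since the network is regular, this includes the RB model with any null model determined by the degrees, and the models of \cite{AFG,RN,TVN}. Suppose that the communities minimize Eq.~(\ref{eq:phi}). The two communities of level $j$ share at least $n_j-2\ge n_j/2$ links and are not merged, so $\varphi(2n_j)-2\varphi(n_j)\ge n_j/2$. Dividing by $2n_j$ and summing over $j<J$ gives
\be
\frac{\varphi(n_J)}{n_J}-\frac{\varphi(n_0)}{n_0}\ge\frac J4 .
\ee
Cutting a largest community into pieces of $n_0$ nodes then changes the energy by at most $n_J(19/2-J/4)$. For $J\ge39$ this is negative, a contradiction. For the pair models, $\varphi(n)=\gamma p\,n(n-1)/2$, failure sets in much earlier. Avoiding mergers requires $\gamma p\ge1/(2n_0)$, and for $J\ge6$ it then pays to break a largest community into single nodes. This is the conflict described in \cite{LF}.

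As a third example, one may prefer a null model in which every pair of nodes can be linked. Replace $p_{ij}$ by $(1-\tau)p_{ij}+\tau k_ik_j/2L$ with $0<\tau<1$. Let $\gamma'=(1-\tau)\gamma$ lie in the window, and let $\Delta$ be the corresponding constant. For a community $C$ of total degree $K_C\le2L$ we have $\sum_{i,j\in C}k_ik_jd_{ij}=K_C\sum_{i\in C}k_i|Y_i|^2$. Equations~(\ref{eq:main}) and (\ref{eq:spec}) therefore give
\begin{align}
\h-\h^*\ge{}&2\gamma'\Delta(S+M)-2\gamma\tau S/\lambda\nonumber\\
&+\frac{\gamma\tau}{2L}\sum_{i,j}k_ik_jd^*_{ij}(1-d_{ij}).
\end{align}
If $\tau/(1-\tau)<\lambda\Delta$, a condition independent of $N$, the reference state is the only ground state up to renaming the spins. Each community then has a spin of its own.

\section{Conclusions}

The resolution threshold of \cite{KSKK} is real for the usual null models, but it is not a property of the RB Hamiltonian as such. A null model that follows the wiring for two steps finds, at one value of $\gamma$, all communities that are cohesive and weakly attached, whatever their sizes. On this class of networks a single global optimization neither merges nor splits communities, contrary to the conjecture of \cite{LF}. There is no conflict with \cite{TVN}, where consistency under restriction is required for all networks. Within our class it holds automatically, since deleting whole communities preserves Eqs.~(\ref{eq:mix}) and (\ref{eq:gap}).

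The parameter $\gamma$ must still be chosen, but it now sets a level of cohesion instead of a size. The guarantees concern global minima and the convex relaxation; we have not analyzed fast heuristics, and communities with internal bottlenecks are outside their scope. It remains open whether a local null model with longer walks can reach the limit $\lambda=2\mu$ with pair interactions alone.

\begin{thebibliography}{21}

\bibitem{review}
S.~Fortunato, Phys. Rep. \textbf{486}, 75 (2010)

\bibitem{NG}
M.E.J. Newman, M.~Girvan, Phys. Rev. E \textbf{69}, 026113 (2004)

\bibitem{FB}
S.~Fortunato, M.~Barth\'elemy, Proc. Natl. Acad. Sci. USA \textbf{104}, 36 (2007)

\bibitem{RB}
J.~Reichardt, S.~Bornholdt, Phys. Rev. E \textbf{74}, 016110 (2006)

\bibitem{KSKK}
J.M. Kumpula, J.~Saram\"aki, K.~Kaski, J.~Kert\'esz, Eur. Phys. J. B \textbf{56}, 41 (2007)

\bibitem{AFG}
A.~Arenas, A.~Fern\'andez, S.~G\'omez, New J. Phys. \textbf{10}, 053039 (2008)

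\bibitem{RN}
P.~Ronhovde, Z.~Nussinov, Phys. Rev. E \textbf{81}, 046114 (2010)

\bibitem{TVN}
V.A. Traag, P.~Van Dooren, Y.~Nesterov, Phys. Rev. E \textbf{84}, 016114 (2011)

\bibitem{Berry}
J.W. Berry, B.~Hendrickson, R.A. LaViolette, C.A. Phillips, Phys. Rev. E \textbf{83}, 056119 (2011)

\bibitem{Guo}
J.~Guo, P.~Singh, K.E. Bassler, e-print arXiv:2012.14543

\bibitem{LF}
A.~Lancichinetti, S.~Fortunato, Phys. Rev. E \textbf{84}, 066122 (2011)

\bibitem{Lu}
X.~Lu, B.~Cross, B.K. Szymanski, Inf. Sci. \textbf{525}, 54 (2020)

\bibitem{Good}
B.H. Good, Y.-A. de Montjoye, A.~Clauset, Phys. Rev. E \textbf{81}, 046106 (2010)

\bibitem{Muff}
S.~Muff, F.~Rao, A.~Caflisch, Phys. Rev. E \textbf{72}, 056107 (2005)

\bibitem{Liu}
X.~Liu, T.~Murata, K.~Wakita, e-print arXiv:1210.4007

\bibitem{LS}
S.~Ling, T.~Strohmer, Found. Comput. Math. \textbf{20}, 367 (2020), e-print arXiv:1806.11429

\bibitem{BDS}
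M.~Boedihardjo, S.~Deng, T.~Strohmer, e-print arXiv:2007.05627

\bibitem{LDB}
R.~Lambiotte, J.-C. Delvenne, M.~Barahona, e-print arXiv:0812.1770

\bibitem{LFR}
A.~Lancichinetti, S.~Fortunato, F.~Radicchi, Phys. Rev. E \textbf{78}, 046110 (2008)

\bibitem{ARV}
S.~Arora, S.~Rao, U.~Vazirani, J. ACM \textbf{56}(2), 5 (2009)

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization} (Springer, Berlin, 1988)

\bibitem{Friedman}
J.~Friedman, Mem. Amer. Math. Soc. \textbf{195}, no.~910 (2008)

\end{thebibliography}

\end{document}
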